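\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,enumitem,hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{assumptionT}{Assumption T}
\newtheorem*{coupling}{Zaitsev's Coupling}
\newtheorem*{isoperimetry}{Isoperimetric Inequality}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{When Are Quadratic Transfers Efficient?\\ Exact Thresholds and the Exact Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large group with independent private values chooses among $m$ alternatives by buying votes, for or against each of them, at a quadratic cost. Does it choose efficiently in every equilibrium, whatever the distribution of values? Eguia et al.\ (2023) prove that it does in symmetric equilibria, provided all expected values are distinct and a support condition holds. We show that the answer is yes, with no assumption on the bounded distribution of values, if and only if $m\le4$. Under the support condition alone, it is yes if and only if $m\le5$. For any $m$, failure requires a tie among at least four inferior alternatives, and such a tie can defeat an alternative that everyone ranks first. Absent such ties, if one alternative is best in expectation and $a$ votes cost $ca^2$, the total value lost by a group of $n$ agents is asymptotic to $2c(1-1/m)\log n$ in every equilibrium.
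\end{abstract}

\section{Introduction}

Consider a large group that has to pick one of several alternatives, when each member alone knows what they are worth to her. Under the quadratic-transfers mechanism (QTM) of Eguia, Immorlica, Lalley, Ligett, Weyl and Xefteris (2023), members buy positive or negative votes at a quadratic cost, which is paid to the other members. Each alternative is then selected with probability proportional to the exponential of its vote total. The mechanism balances its budget and uses no information about the group.

The main theorem of Eguia et al.\ states that QTM selects the utilitarian optimum with probability tending to one. It covers symmetric equilibria, it gives no rate, and it has two hypotheses: that all expected values are distinct, and that the distribution of values satisfies a support condition. Both hypotheses look like conveniences. A tie at the top hardly matters for per capita welfare, and a tie further down involves only alternatives that ought to lose. The natural conjecture is that QTM is asymptotically efficient for every distribution and in every equilibrium.

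We settle this conjecture. It is true with at most four alternatives and false with five or more. If the support condition is kept, it is true with at most five alternatives and false with six or more. For any number of alternatives, we prove efficiency of all equilibria, without the support condition, as long as no four inferior alternatives share a positive expected value. No weaker condition on expected values suffices. When the best alternative is unique we also find the rate of convergence, with its constant. The failures are coordination traps like those of plurality voting (Palfrey 1989): a close race among inferior alternatives leaves nobody a reason to buy votes for the best one.

Quadratic voting over two alternatives was studied by Goeree and Zhang (2017) and by Lalley and Weyl (2019). The latter prove asymptotic efficiency for a different outcome function, and show that individual votes have order $n^{-1/4}$ when the two alternatives are tied. The same scale governs ties here. Monroe and Waggoner (2024) study pure equilibria of QTM under complete information. For two alternatives and a suitable price of votes, they bound the probability of error by $(4/G)^{2/3}$, where $G$ is the normalized welfare gap; for $m$ alternatives, they guarantee a fraction $1/m$ of optimal welfare. To our knowledge, the theorem of Eguia et al.\ is the strongest earlier result for QTM with private information.

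We take from Eguia et al.\ the first-order conditions, the bound on ratios of pivotalities, and the idea of comparing pivotalities with those of the best alternative. The use of anti-concentration comes from their paper and from Lalley and Weyl. To handle ties, we combine a Gaussian coupling of Zaitsev (1987) with convexity and isoperimetry. We keep the standing features of the model: preferences are quasilinear, and values are bounded, independent across agents and identically distributed.

\section{Model Assumptions and Main Results}

There are $n\ge2$ agents and $m\ge2$ alternatives. The types $U^1,\dots,U^n$ are independent draws from a commonly known distribution $F$ on $[0,1]^m$, with mean $\mu$. Agent $i$ observes $U^i$ and picks a vote vector $A^i\in\R^m$, possibly with private randomization. She pays $c|A^i|^2$, where $c>0$ is fixed, and the others share this payment equally. Given $V=\sum_iA^i$, alternative $j$ is selected with probability
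\[
Q_j=q_j(V),\qquad q_j(v):=\frac{\exp v_j}{\sum_k\exp v_k}.
\]
An agent cannot affect the payments she receives, so she maximizes the expectation of $Q\cdot U^i-c|A^i|^2$. An \emph{equilibrium} is any Bayes-Nash equilibrium, pure or mixed, symmetric or not. One exists for every $F$ (Eguia et al.\ 2023, Proposition 1).

A \emph{class} is a maximal set of alternatives with a common mean. Let $H$ be the class with the highest mean, and call all other classes and their members \emph{inferior}. For a set $B$ of alternatives, put $q_B=\sum_{j\in B}q_j$ and $Q_B=q_B(V)$.

Eguia et al.\ assume that all classes are singletons. They also impose the \emph{support condition}: for each $j$, the support of $F$ contains a positive multiple of the unit vector $\one_j$. We replace both by the following.

\begin{assumptionT}
Every inferior class with positive mean either has at most three members, or has four members whose three value differences (from a fixed member) have a nonsingular covariance matrix.
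\end{assumptionT}

The support condition implies this nonsingularity. Indeed, suppose that $b$ is supported on a class, that its coordinates sum to zero, and that $b\cdot U^1$ is constant. The constant is $b\cdot\mu=0$, and the support condition then gives $b=0$.

\begin{theorem}\label{thm:main}
Suppose that $F$ satisfies Assumption T.
\begin{enumerate}[label=(\alph*)]
\item There is a constant $K=K(F,c)$ such that for every $n\ge2$ and every equilibrium,
\[
E(1-Q_H)\le K\,\frac{\log n}{n}.
\]
\item Let $H=\{1\}$. Along any sequence of equilibria, outside an event of probability $O(n^{-r})$ for every $r$,
\[
Q_j=(1+o(1))\,\frac{2c}{m(\mu_1-\mu_j)}\,\frac{\log n}{n}\qquad\text{for all }j\ne1 .
\]
Consequently,
\[
E\Big[\max_j\sum_iU^i_j-\sum_iQ\cdot U^i\Big]=(1+o(1))\,2c\Big(1-\frac1m\Big)\log n .
\]
\end{enumerate}
\end{theorem}

The conclusion of Eguia et al.\ is that $P\{Q_1\le1-\beta_n\}\le\beta_n$ for some $\beta_n\to0$. By part (b), the best such $\beta_n$ is asymptotic to $\frac{2c\log n}{mn}\sum_{j\ne1}(\mu_1-\mu_j)^{-1}$. Our second theorem shows that neither of the numbers three and four in Assumption T can be raised.

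\begin{theorem}\label{thm:trap}
Fix any $c>0$.
\begin{enumerate}[label=(\alph*)]
\item Let $\mu\in[0,1]^m$, and let $C$ be a set of four inferior alternatives with the same positive mean. There are a distribution $F$ with mean $\mu$ and a constant $\kappa>0$ such that, for all large $n$, some symmetric pure equilibrium has $Q_C\ge1-\exp(-\kappa n^{1/4})$ for every realization of types.
\item Let the coordinates of $F$ be independent Bernoulli variables with means $\mu\in(0,1)^m$, and let $C$ be an inferior class of size $k\ge5$. If $k=5$, suppose that $\max_j\mu_j-\min_j\mu_j$ is smaller than a certain positive constant, which depends only on $c$, $m$ and the mean of $C$. Then, for all large $n$, some symmetric pure equilibrium has $E(1-Q_C)=O(n^{-(k-1)/4})$.
\end{enumerate}
\end{theorem}

In part (a), $F$ can be supported arbitrarily near $\mu$. So an alternative worth $1$ to everybody can lose to four alternatives worth almost nothing to anybody. The distributions in part (b) satisfy the support condition.

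Call $F$ \emph{efficient} if $EQ_H\to1$ along every sequence of equilibria. The two theorems yield the following characterization.

\begin{corollary}
\begin{enumerate}[label=(\roman*)]
\item Every $F$ with mean $\mu$ is efficient if and only if no four inferior alternatives share a positive mean.
\item Every $F$ on $[0,1]^m$ is efficient if and only if $m\le4$.
\item Every $F$ that satisfies the support condition is efficient if and only if $m\le5$.
\end{enumerate}
\end{corollary}

Here is the intuition. Suppose that agents expect a race among $k$ tied inferior alternatives. Their vote totals fluctuate on the scale $n^{1/4}$ and add up to about zero. The neglected best alternative has a total near zero, so it is in contention only when all $k$ totals are near zero at once. With nonsingular covariance, this has probability of order $n^{-(k-1)/4}$. The best alternative therefore attracts about $n\cdot n^{-(k-1)/4}$ votes, which diverges, and upsets the expected race, exactly when $k\le4$.

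With singular covariance, the $k$ totals stay near an affine subspace. If that subspace passes far from the origin, the best alternative is never in contention. Small nonlinearities in individual votes, summed over the group, determine where the subspace lies. We show that they can push it away from the origin when $k=4$, but not when $k\le3$.

\section{Proof of Theorem \ref{thm:main}}

The proof has six steps. Steps 1 to 3 write the vote totals as sums of flows, bound these flows, and compare the totals with a Gaussian vector. Step 4 shows that a single class almost always wins. Step 5, the only one that uses Assumption T, shows that this class is $H$. Step 6 derives the rates. The intermediate results, and Theorem \ref{thm:trap}, are proved in the Appendix.

\medskip\noindent\textbf{Terminology and Notation.}\\
We assume that not all means are equal, as otherwise there is nothing to prove. Fix an arbitrary sequence of equilibria with $n\to\infty$. It suffices to prove each estimate along some subsequence of every such sequence, so we pass to subsequences freely. Put
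\[
N=\log n,\qquad \ell=N^{2/3},\qquad X^i=\frac{U^i}{2c},\qquad \nu=\frac{\mu}{2c},\qquad S=\sum_iX^i .
\]
A quantity is \emph{negligible} if it is $O(n^{-r})$ for every $r$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. A bound that holds w.o.p.\ for a variable of size $O(n)$ also holds for its mean, up to a negligible error. For a random vector, $\var$ is the trace of the covariance matrix. The letter $\kappa$ denotes positive constants.

For a pair $e=jk$ of distinct alternatives, put $b_e=\one_j-\one_k$ and $g_e=q_jq_k$. The \emph{pivotality} of the pair is $p_e=Eg_e(V)$. Each $g_e$ is log-concave. Call $g:\R^m\to(0,1]$ \emph{tame} if $\log g$ is $4$-Lipschitz. The functions $g_e$ are tame, and so are $q_B$ and $q_B(1-q_B)$ for every nonempty proper set $B$.

\medskip\noindent\textbf{Step 1. Votes as flows.}\\
Let $r^i_e(a)=Eg_e(V-A^i+a)$. By independence, $r^i_e(A^i)$ is the conditional expectation of $g_e(V)$ given $(U^i,A^i)$. Comparison with abstention shows that every best response has $c|a|^2<1$. The first-order conditions give, almost surely,
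\begin{equation}\label{eq:foc}
A^i_j=\sum_{k\ne j}r^i_{jk}(A^i)\,(X^i_j-X^i_k).
\end{equation}
If all votes have norm at most $\varrho$, tameness gives
\begin{equation}\label{eq:ratio}
\exp(-8\varrho)\le r^i_e(a)/p_e\le\exp(8\varrho)\qquad\text{for }|a|\le\varrho .
\end{equation}
Define the \emph{flow} from $k$ to $j$ by $f_{jk}=\sum_ir^i_{jk}(A^i)(X^i_j-X^i_k)$, with $f_{jj}=0$. Then $f_{jk}=-f_{kj}$ and $V_j=\sum_kf_{jk}$. In particular, $\sum_jV_j=0$.

\medskip\noindent\textbf{Step 2. Individual votes vanish.}\\
Call two alternatives \emph{clones} if their values agree almost surely. There is no flow between clones.

\begin{proposition}\label{prop:small}
For every $F$, we have $p_e=O(n^{-1/4})$ unless $e$ is a pair of clones. Moreover, $|A^i|=O(n^{-1/4})$ almost surely, uniformly in $i$.
\end{proposition}

\begin{lemma}\label{lem:flow}
For every pair $e$, we have $Ef_e=E[g_e(V)\,b_e\cdot S]$ and $\var f_e=O(np_e^2)$. With overwhelming probability,
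\begin{align}
f_e&=np_e\,b_e\cdot\nu+O(p_e\sqrt n\,\ell+1/n),\label{eq:flow1}\\
f_e&=Ef_e+p_e\,b_e\cdot(S-ES)+O(\ell).\label{eq:flow2}
\end{align}
\end{lemma}

\medskip\noindent\textbf{Step 3. Comparison with a Gaussian vector.}\\
The events that matter can have probability near $1/n$, which is below the error in the central limit theorem. We therefore need a comparison in relative terms. Let $G$ be Gaussian with mean $EV$ and covariance $\cov(V)+\mathrm{Id}$. Write its density as $\psi(v)=\psi(EV)\exp(-D(v)^2/2)$, where $D\ge0$, and let $\mathcal R$ be the ellipsoid $\{D\le\ell\}$.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}[label=(\alph*)]
\item If $g$ is tame, then $Eg(V)$ and $Eg(G)$ agree up to constant factors and negligible terms. Also, $g(v)\psi(v)\le n^{o(1)}Eg(G)$ for $v\in\mathcal R$.
\item There is an event $\Omega_0\subset\{V\in\mathcal R\}$ of overwhelming probability such that, for every Borel set $\mathcal S\subset\mathcal R$ with $2$-neighborhood $\mathcal S^+$,
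\[
E\big[1/\psi(V);\ \Omega_0,\ V\in\mathcal S\big]\le n^{o(1)}\vol(\mathcal S^+).
\]
\item For every ball $\mathcal B$ of radius $R\ge1$ and every nonempty proper set $B$ of alternatives, up to a negligible term,
\[
\min\big\{E[Q_B;V\in\mathcal B],\ E[1-Q_B;V\in\mathcal B]\big\}=O\big(R\,E[Q_B(1-Q_B)]\big).
\]
\end{enumerate}
\end{lemma}

\medskip\noindent\textbf{Step 4. A single class wins.}\\
The scale of the flows between different classes is
\[
y=1+n\max\{p_{jk}:\mu_j\ne\mu_k\}.
\]
Given a class $C$ with mean $\mu_C$, let $Y$ be the part of $V$ due to flows inside $C$. That is, $Y_j=\sum_{k\in C}f_{jk}$ for $j\in C$, and $Y_j=0$ otherwise. This vector lies in the space $\Lambda$ of vectors that are supported on $C$ and sum to zero.

\begin{proposition}\label{prop:class}
We have $y=O(n^{1/4}\ell)$. Along a subsequence, there are a class $C$ and a vector $\gamma$ with $\sum_j\gamma_j=0$ such that:
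\begin{enumerate}[label=(\alph*)]
\item $E[Q_C(1-Q_C)]=O(y/n)$ and $E(1-Q_C)=O(yn^{-3/4}\ell)$;
\item $V-Y$ has mean $y(\gamma+o(1))$ and standard deviation $O(yn^{-1/4}\ell)$, and w.o.p.\ it is within $O(yn^{-1/4}\ell^2)$ of its mean;
\item either $y$ is bounded, or else $y\to\infty$, $\gamma\ne0$, and $\gamma_j\le0$ for every $j\notin H$ with $\mu_j\le\mu_C$.
\end{enumerate}
\end{proposition}

\medskip\noindent\textbf{Step 5. The winning class is $H$.}\\
Suppose that $C\ne H$, and put $T=y+N$. If $y\to\infty$, let $k_*$ maximize $\gamma_k$; then $\gamma_{k_*}>0$, so $k_*\notin C$. If $y$ is bounded, take any $k_*\notin C$. In both cases, w.o.p.,
\begin{equation}\label{eq:outside}
V_{k_*}\ge\kappa y-O(1),\qquad V_j\le Y_j+o(T)\quad\text{for }j\in C .
\end{equation}
The class $C$ is so rarely challenged that it must lead wherever the density $\psi$ is not very small.

\begin{lemma}\label{lem:lead}
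Suppose that $C\neq H$. There is $\kappa>0$ such that, for large $n$:
\begin{enumerate}[label=(\alph*)]
\item if $j\in C$ and $q_j(v)\psi(v)\ge yn^{-5/6}/(2m)$, then $v_j\ge\kappa T$;
\item if $\psi(v)\ge yn^{-5/6}$, then $\max_{j\in C}v_j\ge\kappa T$.
\end{enumerate}
\end{lemma}

We reach a contradiction by finding a point of high density at which no member of $C$ has such a lead. For small classes, this point is an average of conditional means of $V$. For a class of four, we examine the pivotalities in decreasing order of magnitude.

\begin{proposition}\label{prop:three}
If $|C|\le3$ or $\mu_C=0$, then $C=H$.
\end{proposition}

\begin{proposition}\label{prop:four}
If $|C|=4$ and the value differences in $C$ have nonsingular covariance, then $C=H$.
\end{proposition}

\medskip\noindent\textbf{Step 6. Rates of convergence.}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
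By Assumption T and Step 5, $C=H$. Suppose first that $y\to\infty$. Proposition \ref{prop:class}(c) gives $\gamma_k\le0$ for $k\notin H$, and $\sum_{j\in H}\gamma_j>0$. Since $Y$ sums to zero on $H$, we have $1-Q_H\le\exp(-\kappa y)$ w.o.p. Every pair with distinct means has a member outside $H$, so $(y-1)/n\le E(1-Q_H)$. Hence $y=O(N)$.

If instead $y$ is bounded, then w.o.p.\ $V_k=O(1)$ for $k\notin H$, and $\max_{j\in H}V_j\ge-O(1)$. In both cases, then, $y=O(N)$ and $Q_H\ge\kappa$ w.o.p. The bound $E[Q_H(1-Q_H)]=O(y/n)$ now proves part (a).

Let $H=\{1\}$. By part (a), every $p_e$ is $O(N/n)$, so \eqref{eq:flow1} gives $V=EV+O(n^{-1/3})$ w.o.p. Put $\bar q=q(EV)$. Then $Q_j=\bar q_j(1+O(n^{-1/3}))$ w.o.p., and $\bar q_j=O(N/n)$ for $j\ne1$. Up to a negligible term, $p_{jk}=\bar q_j\bar q_k(1+O(n^{-1/3}))$. With $x_j=n\bar q_j(\nu_1-\nu_j)$, equation \eqref{eq:flow1} yields
\[
EV_j=-x_j+o(1)\quad(j\ne1),\qquad EV_1=\sum_{k\ne1}x_k+o(1).
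\]
Since $\log(\bar q_j/\bar q_1)=EV_j-EV_1$, it follows that
\[
x_j+\log x_j+\sum_{k\ne1}x_k=N+O(1)\qquad(j\ne1).
\]
The largest $x_j$ must diverge. The numbers $x_j+\log x_j$ differ from each other by $O(1)$, so all the $x_j$ diverge and differ by $O(1)$. Therefore $x_j=(1+o(1))N/m$, which is the formula for $Q_j$.

Finally, Hoeffding's inequality gives $\sum_i(U^i_1-U^i_j)=(1+o(1))n(\mu_1-\mu_j)$ w.o.p. So each of the $m-1$ inferior alternatives contributes $(1+o(1))2cN/m$ to the expected loss.
\end{proof}

\section{Discussion}

Negative voting protects QTM against races among two or three inferior alternatives, but not against crowded races. Exact ties are special, yet symmetry produces them naturally. Think of six local projects, equally popular ex ante, that compete with one much more popular common project. By Theorem \ref{thm:trap}(b), with independent zero-one values, there is an equilibrium in which the common project is almost never chosen.

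Under the hypotheses of Theorem \ref{thm:main}(b), the leading term of the loss does not depend on $F$. An alternative that is twice as far from the optimum is chosen half as often.

Three qualifications apply. First, Theorem \ref{thm:main} is uniform over equilibria, but we do not claim uniformity in $F$. Second, if $H$ has several members, the theorem implies a per capita loss of $O(n^{-1/2})$, but it does not say which member is chosen. Third, Theorem \ref{thm:trap} establishes that bad equilibria exist; it does not exclude good ones, nor does it say that every distribution violating Assumption T is inefficient.

\section*{Appendix}

Besides the Berry-Esseen theorem (Feller 1971, XVI.5) and the inequality of Hoeffding (1963), we use two published results. The first is due to Zaitsev (1987); for this form, see Berthet and Mason (2006, inequality (1.1)). For the second, see Kannan, Lov\'asz and Simonovits (1995) and Bobkov (1999).

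\begin{coupling}
Let $W$ be a sum of independent centered random vectors in $\R^d$, each of norm at most $\tau$, and let $t>0$. On an extension of the probability space there is a centered Gaussian vector $W'$, with the same covariance as $W$, such that $P\{|W-W'|>t\}\le K_d\exp(-t/(K_d\tau))$. The constant $K_d$ depends only on $d$.
\end{coupling}

\begin{isoperimetry}
If $W$ has a log-concave density supported in a ball of radius $R$, and $\phi$ is smooth, then $E|\phi(W)-E\phi(W)|\le KR\,E|\nabla\phi(W)|$, where $K$ is an absolute constant.
\end{isoperimetry}

\begin{proof}[Proof of Proposition \ref{prop:small}]
In this proof, pairs of clones are omitted. Let $\delta=\max_ep_e$ and $L=\sum_ep_eb_eb_e^{\top}$. By \eqref{eq:foc} and \eqref{eq:ratio} with $\varrho=c^{-1/2}$, we have $|A^i|=O(\delta)$. A second use of \eqref{eq:ratio} gives $A^i=LX^i+O(\delta^2)$.

We have $p_e\le E\exp(-|b_e\cdot V|)$. The Berry-Esseen theorem for independent bounded summands shows that $b_e\cdot V$ falls in any given unit interval with probability $O(\var(b_e\cdot V)^{-1/2})$. Thus
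\begin{equation}\label{eq:anti}
p_e^2\,\var(b_e\cdot V)=O(1).
\end{equation}

We first show that $\delta\to0$. Otherwise, along a subsequence, each $p_e$ converges, and the set $\Gamma$ of pairs with a positive limit is nonempty. Let $L^*=\lim L$. For $e\in\Gamma$, the variance of $b_e\cdot V$ is bounded, by \eqref{eq:anti}. Its mean is bounded too, or else Chebyshev's inequality would force $p_e\to0$. By \eqref{eq:foc}, the component of $A^i$ orthogonal to $\{b_e:e\in\Gamma\}$ tends to zero uniformly. Hence $\sum_i\var A^i=o(n)$ and $EV=o(n)$.

The function $r^i_e$ is $4$-Lipschitz and $Er^i_e(A^i)=p_e$, so $E|A^i-LX^i|^2=O(\var A^i)$. Averaging over $i$ shows that $L^*X^1$ has zero variance and zero mean. Then $X^1\cdot L^*X^1=0$ almost surely. This says that every pair in $\Gamma$ is a pair of clones, a contradiction.

Now suppose that $\delta n^{1/4}\to\infty$ along a subsequence on which each $p_e/\delta$ converges. Redefine $\Gamma$ as the set of pairs with a positive limit, and $L^*=\lim L/\delta$. Then $A^i/\delta=L^*X^i+o(1)$ uniformly. As above, $L^*X^1$ is not almost surely zero. It lies in the span of $\{b_e:e\in\Gamma\}$, so for some $e\in\Gamma$ the variable $b_e\cdot L^*X^1$ is not almost surely zero. If it has positive variance, \eqref{eq:anti} gives $\delta^4n=O(1)$. If it is a nonzero constant, then $|b_e\cdot V|\ge\kappa\delta n$, so $p_e\le\exp(-\kappa\delta n)$. Both conclusions contradict $\delta n^{1/4}\to\infty$.
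\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
All claims are trivial for clones. Otherwise, the formula for $Ef_e$ follows by conditioning on $(U^i,A^i)$ and summing over $i$. Hoeffding's inequality gives $S=n\nu+O(\sqrt n\,\ell)$ w.o.p., so $Ef_e$ satisfies \eqref{eq:flow1}. The summands of $f_e$ are independent and of size $O(p_e)$, which gives the variance bound and \eqref{eq:flow1}. By Proposition \ref{prop:small} and \eqref{eq:ratio}, the summands of $f_e-p_eb_e\cdot S$ have size $O(n^{-1/2})$. Hoeffding's inequality then gives \eqref{eq:flow2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
By Proposition \ref{prop:small} and the coupling, there is a Gaussian vector $G_0$, with the mean and covariance of $V$, such that $|V-G_0|\le1$ w.o.p. Take $G=G_0+G_1$, where $G_1$ is standard normal and independent of everything else. Tameness compares $g(V)$ with $g(G_0)$, and shows that $g(G)/g(G_0)$ lies between $\exp(\pm4|G_1|)$. This proves the first claim in (a).

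The function $D$ is $1$-Lipschitz. So within distance $2$ of a point of $\mathcal R$, the density $\psi$ changes by a factor of at most $\exp(O(\ell))=n^{o(1)}$. Integrating $g\psi$ over the unit ball about $v$ completes (a).

Let $\Omega_0=\{|V-G_0|\le1,\ V\in\mathcal R\}$. It has overwhelming probability, since $D(G_0)^2$ is dominated by a $\chi^2_m$ variable. The event $\{|G_1|\le1\}$ is independent of $(V,G_0)$ and has constant probability. If it occurs together with $\Omega_0$ and $V\in\mathcal S$, then $G\in\mathcal S^+$ and $1/\psi(V)\le n^{o(1)}/\psi(G)$. Since $E[1/\psi(G);G\in\mathcal S^+]=\vol(\mathcal S^+)$, part (b) follows.

The same comparison reduces (c) to the corresponding claim for $G$ and the ball $\mathcal B^+$. Let $E'$ be expectation given $G\in\mathcal B^+$, and put $\phi=q_B(G)$. Direct differentiation gives $|\nabla q_B|\le2q_B(1-q_B)$. By the isoperimetric inequality,
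\[
E'\phi\;E'(1-\phi)\le E'[\phi(1-\phi)]+E'|\phi-E'\phi|=O\big(R\,E'[\phi(1-\phi)]\big).
\]
The left side is at least half of $\min\{E'\phi,E'(1-\phi)\}$. Multiply by $P\{G\in\mathcal B^+\}$ to finish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:class}]
Pass to a subsequence on which $y$ is bounded or diverges, and on which $np_{jk}(\nu_j-\nu_k)/y$ has a limit $\bar f_{jk}$ for each pair. Put $\gamma_j=\sum_{k\neq j}\bar f_{jk}$. If $y\to\infty$, some $\bar f_{jk}$ is nonzero. Then $\gamma\cdot\nu=\sum_{j<k}\bar f_{jk}(\nu_j-\nu_k)>0$, so $\gamma\ne0$.

Suppose that $y/(n^{1/4}\ell)\to\infty$. By \eqref{eq:flow1} and Proposition \ref{prop:small}, $V=y(\gamma+o(1))$ w.o.p. So $p_{jk}$ is negligible, and $\bar f_{jk}=0$, unless both $j$ and $k$ maximize $\gamma$. The sum of $\gamma$ over its maximizers is therefore zero. This is impossible for a nonzero vector with zero sum. Hence $y=O(n^{1/4}\ell)$.

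Choose a class $C$ with $EQ_C\ge1/m$. The first bound in (a) follows from the definition of $y$. Since $\var V=O(\sqrt n)$, a ball of radius $O(n^{1/4}\ell)$ contains $\mathcal R$. Lemma \ref{lem:gauss}(c) shows that $\min\{EQ_C,E(1-Q_C)\}=O(yn^{-3/4}\ell)=o(1)$, which gives the second bound. Every pair $e$ not contained in $C$ has $p_e\le E(1-Q_C)$, so (b) follows from Lemma \ref{lem:flow}.

For (c), let $y\to\infty$. Suppose that some $j\notin H$ with $\mu_j\le\mu_C$ has $\bar f_{jk}>0$ for some $k$. Choose such a $j$ with the lowest mean. Then $\mu_k<\mu_j$, so $k\notin C$ and $k$ receives no positive limiting flow. Thus $\gamma_k<0$. On the other hand, $\gamma\ge0$ on $H$ and $Y$ sums to zero on $H$, so the largest total in $H$ is at least $-o(y)$ w.o.p. Therefore $Q_k\le\exp(-\kappa y)Q_H$ w.o.p. Since $E(Q_jQ_H)=O(y/n)$, we get $p_{jk}=o(y/n)$. This contradicts $\bar f_{jk}>0$.
\end{proof}

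\begin{proof}[Proof of Lemma \ref{lem:lead}]
Let $\mathcal E=\{\psi\ge yn^{-7/8}\}$. Since $\psi\le1$, we have $D^2\le2N$ on $\mathcal E$, so $\mathcal E\subset\mathcal R$. Under either hypothesis, $v\in\mathcal E$ and $\psi(EV)\ge yn^{-5/6}/(2m)$. The $D$-radius of $\mathcal E$ then diverges, so $P\{G\in\mathcal E\}\to1$.

Lemma \ref{lem:gauss}(a) and Proposition \ref{prop:class}(a) give
\[
q_C(1-q_C)\psi\le yn^{-1+o(1)}\qquad\text{on }\mathcal E .
\]
Thus $q_C(1-q_C)\to0$ uniformly on $\mathcal E$. As $\mathcal E$ is connected and $E(1-q_C(G))\to0$, it follows that $q_C\to1$ uniformly on $\mathcal E$. Hence $q_{k_*}\psi\le yn^{-1+o(1)}$ there.

Under hypothesis (a), this gives $v_j-v_{k_*}\ge(\frac16-o(1))N$. Because $v\in\mathcal R$, we have $|v_{k_*}-EV_{k_*}|\le\ell(1+\var V_{k_*})^{1/2}=o(T)$. Now \eqref{eq:outside} proves (a). Under hypothesis (b), $q_C(v)\ge1/2$, so (a) applies to some $j\in C$.
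\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Suppose that $C\ne H$. If $\mu_C=0$, the members of $C$ are clones and $Y=0$. Then $\psi(EV)\ge n^{-o(1)}$ by Proposition \ref{prop:class}(b), and Lemma \ref{lem:lead}(b) contradicts \eqref{eq:outside}. So let $|C|\le3$.

The standard deviation of $V$ is $O(n^{1/4})$ in every direction, and at most $n^{o(1)}$ in directions orthogonal to $\Lambda$. Since $\dim\Lambda\le2$, Hadamard's determinant inequality gives
\[
\psi(EV)\ge n^{-1/2-o(1)}\ge yn^{-5/6}.
\]
Let $\Omega\subset\Omega_0$ be an event of overwhelming probability on which \eqref{eq:flow1}--\eqref{eq:outside} hold. Call a pair $e\subset C$ \emph{strong} if $p_e\ge yn^{-9/16}$. By \eqref{eq:flow1}, every other pair in $C$ has $f_e=o(T)$ on $\Omega$.

For a strong pair $e$, let $\Omega_e=\Omega\cap\{|b_e\cdot V|\le N^2\}$. Let $\hat E_e$ be expectation under the probability measure with density proportional to $g_e(V)\one_{\Omega_e}$. The normalizing constant differs negligibly from $p_e$. Since $b_e\in\Lambda$, the set $\mathcal R\cap\{|b_e\cdot v|\le N^2\}$ lies in a box with one side $n^{1/4+o(1)}$ and all other sides $n^{o(1)}$. The function $1/(g_e\psi)$ is convex. So Jensen's inequality and Lemma \ref{lem:gauss}(b) give
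\[
\frac1{(g_e\psi)(\hat E_eV)}\le\frac2{p_e}\,E\big[1/\psi(V);\Omega_e\big]\le\frac{n^{1/4+o(1)}}{p_e}\le\frac{n^{5/6}}y .
\]
By Lemma \ref{lem:lead}(a) and \eqref{eq:outside},
\begin{equation}\label{eq:positive}
\hat E_eY_j\ge\kappa T\qquad\text{for both members $j$ of $e$.}
\end{equation}
Also $b_e\cdot ES=0$, and $Ef_e$ differs negligibly from $p_e\hat E_e(b_e\cdot S)$. Applying $\hat E_e$ to \eqref{eq:flow2} therefore gives
\begin{equation}\label{eq:double}
\hat E_ef_e=2Ef_e+o(T).
\end{equation}

No convex combination of $EY$ and the vectors $\hat E_eY$, with $e$ strong, can be $o(T)$. Indeed, the same combination $v$ of $EV$ and the $\hat E_eV$ has $\psi(v)\ge yn^{-5/6}$, by log-concavity. By \eqref{eq:outside} it would have $v_j\le o(T)$ for all $j\in C$, contrary to Lemma \ref{lem:lead}(b).

In particular there is a strong pair, since otherwise $EY=o(T)$. If $jk$ were the only one, then $Y_j+Y_k=o(T)$ on $\Omega$, contrary to \eqref{eq:positive}. So we may write $C=\{1,2,3\}$, with $12$ and $13$ strong. If $23$ is not strong, then $Y_j=f_{j1}+o(T)$ on $\Omega$ for $j=2,3$. In that case \eqref{eq:positive} and \eqref{eq:double} give $EY_2>0$ and $EY_3>0$.

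Form a $3\times3$ matrix as follows. Its first row is $\hat E_{23}Y$ if $23$ is strong, and $EY$ otherwise. Its second row is $\hat E_{13}Y$, and its third is $\hat E_{12}Y$. The off-diagonal entries are positive and each row sums to zero, so this is the generator of a Markov chain. A stationary distribution of that chain gives a convex combination of the rows equal to zero, which we have shown to be impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Suppose that $C\ne H$. Let $\Sigma$ be the covariance of the projection of $X^1$ on $\Lambda$, and put $I(z)=\frac12z\cdot\Sigma^{-1}z$ for $z\in\Lambda$. By the coupling, the projection of $S$ on $\Lambda$ equals $\sqrt{nN}Z+O(N^2)$ w.o.p., where $Z$ is centered Gaussian with covariance $\Sigma/N$. The density of $Z$ is $n^{-I(z)+o(1)}$.

Put $\Theta_e=p_e\sqrt{nN}$ and $L=\sum_{e\subset C}\Theta_eb_eb_e^\top$. By \eqref{eq:flow2}, $Y=EY+LZ+O(\ell)$ w.o.p. By Proposition \ref{prop:class}(b), $V$ then differs from $\tilde V:=EV+LZ$ by an amount that is both $o(T)$ and $O(N^2)$ w.o.p. We shall prove that
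\begin{equation}\label{eq:claim}
EY+Lz^0=o(T)\qquad\text{for some $z^0\in\Lambda$ with $z^0\to0$.}
\end{equation}

\emph{Why \eqref{eq:claim} suffices.} The event $|Z-z^0|\le Tn^{-1/4}N^{-2}$ has probability $T^3n^{-3/4+o(1)}$. Outside a negligible part of it, $Y=o(T)$ and $V=O(T)$, and \eqref{eq:outside} gives $1-Q_C\ge n^{-o(1)}$. Comparison with Proposition \ref{prop:class}(a) shows that $y=n^{o(1)}$. So on this event $V$ lies in a ball of radius $n^{o(1)}$. By Lemma \ref{lem:gauss}(b), some outcome in the event has $\psi(V)\ge n^{-3/4-o(1)}$, while $V_j\le o(T)$ for all $j\in C$. This contradicts Lemma \ref{lem:lead}(b).

\smallskip
\emph{Classifying the pairs in $C$.} Let $P_e$, with expectation $E_e$, have density $g_e(V)/p_e$. Fix $K$ such that $P\{|Z|>K\}\le n^{-3}$. Lemma \ref{lem:flow} gives
\begin{equation}\label{eq:drift}
Ef_e=\Theta_e\,E_e\big[b_e\cdot Z;\ |Z|\le K\big]+o(1).
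\end{equation}
Pass to a subsequence on which each $E_e\min(|Z|,1)$ converges, and all ratios among $y$, $N$ and the $\Theta_e$ converge in $[0,\infty]$. Call $e$ \emph{large} if $\Theta_e/T\not\to0$, and \emph{central} if $Z\to0$ in $P_e$-probability. For a large pair $jk$, we have $P_{jk}\{V_j\le V_{k_*}\}\le p_{kk_*}/p_{jk}\to0$. Hence
\begin{equation}\label{eq:wall}
V_j,V_k\ge-O(1)\qquad\text{with $P_{jk}$-probability tending to one.}
\end{equation}

For $e=jk$, the solution $z\in\Lambda$ of $Lz=\Theta_eb_e$ is bounded. Indeed, each of its other coordinates in $C$ is a weighted average of the remaining ones, so its extremes occur at $j$ and $k$. Moreover $\Theta_e(b_e\cdot z)^2\le z\cdot Lz=\Theta_e\,b_e\cdot z$, so $0\le b_e\cdot z\le1$. Thus any vector $o(\Theta_e)b_e$ has the form $Lz$ with $z\to0$.

Call $e$ \emph{bad} if it is large, it is not central, and its members are not joined by a path of pairs $e'$ with $\Theta_{e'}/\Theta_e\to\infty$. By \eqref{eq:drift} and the last paragraph, a pair that is not bad has $b_eEf_e=Lz+o(T)$ for some $z\to0$. Since $EY=\sum_eb_eEf_e$, claim \eqref{eq:claim} holds if no pair is bad.

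Otherwise, take a bad pair $e^*$ for which $\Theta_{e^*}$ has the largest order. Write $\Theta=\Theta_{e^*}$ and $p=p_{e^*}$. Pairs of larger order are not bad, so
\begin{equation}\label{eq:center}
EV+Lz^1=O(\Theta)\qquad\text{for some }z^1\to0 .
\end{equation}
The pairs with $\Theta_e/\Theta\to\infty$ divide $C$ into connected components, which we call \emph{blocks}. A pair is \emph{active} if it joins two blocks and $\Theta_e/\Theta\not\to0$. The pair $e^*$ is active.

\smallskip
\emph{Rescaling by $\Theta$.} Let $\Lambda_1\subset\Lambda$ consist of the vectors that sum to zero on each block, and let $\Lambda_0\subset\Lambda$ consist of those constant on each block. Then $\dim\Lambda_1\le2$. Write $Z=Z_0+Z_1$ accordingly. Let $\Pi$ be the orthogonal projection of $\R^m$ on $\Lambda_1$, and put $W=\Pi\tilde V/\Theta$.

The restriction of $L/\Theta$ to $\Lambda_0$ is bounded. The restriction $M$ of $\Pi L/\Theta$ to $\Lambda_1$ has $\|M^{-1}\|\to0$ and $\|M\|=O(n^{-1/4}/p)$. By \eqref{eq:center}, if $(Z_0,W)$ stays in a bounded set, then $Z_1=o(1)$. A linear change of variables now shows that, uniformly on bounded sets, the density of $(Z_0,W)$ at $(z,w)$ is
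\begin{equation}\label{eq:density}
\rho\,n^{-I(z)+o(1)},\qquad\text{where}\quad\rho:=1/\det M\ge\kappa(pn^{1/4})^2\ge\kappa'yn^{-1/2}.
\end{equation}
(If $\Lambda_1=\{0\}$, then $\rho=1$.) On bounded sets, along a subsequence, we also have
\[
\tilde V/\Theta=\bar V(Z_0)+W+o(1),\qquad \bar V(z):=d+\bar Y+\bar Lz .
\]
Here $d$, $\bar Y$ and $\bar L$ are the limits of $(\mathrm{Id}-\Pi)/\Theta$ applied to $y\gamma$, $EY$ and $L$, respectively. The vector $\bar V(z)$ has a constant value $\bar V_B(z)$ on each block $B$. We have $d\le0$ on $C$, and either $d_{k_*}>0$ or $d=0$. The operator $\bar L$ is symmetric on $\Lambda_0$, and
\begin{equation}\label{eq:form}
z\cdot\bar Lz\ge\kappa\sum_{e\text{ active}}(b_e\cdot z)^2\qquad(z\in\Lambda_0).
\end{equation}

\smallskip
\emph{Two blocks of size two.} Each block is then a large pair that is not bad, and hence a central pair. When $Z\to0$, the block averages of $\tilde V/\Theta$ tend to $\bar V(0)$, whatever the size of $W$. So \eqref{eq:wall} gives $\bar V(0)\ge0$ on both blocks. Since $d\le0$ on $C$ and $\bar Y$ sums to zero, $\bar Y=0$. Therefore the four pairs that join the blocks contribute to $EY$ a vector $o(\Theta)b_{e^*}$ plus a vector of size $O(\Theta)$ in $\Lambda_1$. Both have the form $Lz$ with $z\to0$, and \eqref{eq:claim} follows.

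\smallskip
It remains to rule out the case in which at most one block has more than one member. In this case every active pair contains a singleton block.

\smallskip
\emph{An upper bound.} Let $\beta=\lim\Theta/N\in(0,\infty]$. For a singleton block $\{j\}$ and any block $B$, put
\[
h_j(z)=\bar V_B(z)-\bar V_j(z),\qquad I_j(z)=I(z)+\beta\max\{h_j(z),0\},
\]
with $\infty\cdot0=0$. We claim that for every active pair $e=jk$, every compact $\mathcal K\subset\Lambda_0$ and every real $J'\le\min_{\mathcal K}I_j$,
\begin{equation}\label{eq:upper}
p_eP_e\{Z_0\in\mathcal K\}\le\rho\,\Theta^{-1}n^{-J'+o(1)}+O(n^{-2}).
\end{equation}
At a cost $O(n^{-2})$, we may assume that $|Z|\le K$, and that $V_j$ and $V_k$ are within $2N$ of the largest total. As $\{j\}$ is a block, $V_j=O(\Theta)$. The totals sum to zero, so $V=O(\Theta)$, and $(Z_0,W)$ lies in a fixed bounded set.

If $\beta<\infty$, then $\Theta=n^{o(1)}$, and \eqref{eq:upper} follows from \eqref{eq:density} and $g_e(V)\le\exp(V_j-\max V)$. If $\beta=\infty$, then $h_j(Z_0)\le o(1)$, and $(Z_0,W)$ lies in the slab $|b_e\cdot\tilde V|=O(N^2)$. This slab has width $O(N^2/\Theta)$, because $b_e\cdot\bar V$ is nonconstant, as we see by taking $z=b_e-\Pi b_e$ in \eqref{eq:form}. Again \eqref{eq:density} gives \eqref{eq:upper}.

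Along a subsequence, define the real number $J$ by $p=\rho\,\Theta^{-1}n^{-J+o(1)}$. The pair $e^*$ is not central, while $Z_1\to0$ in $P_{e^*}$-probability. So some compact set that excludes $0$ contains $Z_0$ with $P_{e^*}$-probability bounded away from zero. Since $I_j\ge I$, \eqref{eq:upper} shows that $J>0$.

\smallskip
\emph{A lower bound.} By \eqref{eq:density}, for a large constant $K_0$, the event $|V|\le K_0\Theta$ has probability at least $\rho n^{-o(1)}$. Hence some set $B$, either a block or the complement of $C$, has $E[Q_B;|V|\le K_0\Theta]\ge\rho n^{-o(1)}$. By Proposition \ref{prop:class}(a) and the bound on $\rho$, it is a block. We use this $B$ from now on.

We have $E[Q_B(1-Q_B)]=O(p)$ and $J>0$. So for every fixed $K_1\ge K_0$, Lemma \ref{lem:gauss}(c) gives
\[
E[1-Q_B;\ |V|\le K_1\Theta]=O(p\Theta)=\rho\,n^{-J+o(1)}.
\]
Integrate \eqref{eq:density} over small neighborhoods of a point $(z,w)$. With $u=\bar V(z)+w$, we find that for every alternative $k\notin B$,
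\begin{equation}\label{eq:lower}
I(z)+\beta\max\big\{\max\nolimits_Bu-u_k,\,0\big\}\ge J,\qquad\text{provided $\beta<\infty$ or $u_k>\max\nolimits_Bu$.}
\end{equation}
All blocks other than $B$ are singletons. Otherwise, taking $z=0$ and a large $w$ supported on such a block would give $J\le0$.

\smallskip
\emph{The contradiction.} Let $jk$ be active, with $j\notin B$. The gradient of $h_j$ is $\bar L\zeta_j$, where $\zeta_j=|B|^{-1}\sum_{i\in B}\one_i-\one_j$. It is nonzero, by \eqref{eq:form}. So \eqref{eq:lower} with $w=0$ gives $I_j\ge J$ everywhere; if $\beta=\infty$, pass from the open half-space $\{h_j<0\}$ to its closure. In particular, $h_j(0)>0$.

The function $I_j$ is strictly convex on its domain, and has a unique minimizer $\hat z^j$. By \eqref{eq:upper}, $Z\to\hat z^j$ in $P_{jk}$-probability. Since $h_j(0)>0$, the optimality condition reads $\nabla I(\hat z^j)=-t_j\bar L\zeta_j$ with $t_j>0$, where gradients are taken in $\Lambda_0$.

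If also $k\notin B$, then $\hat z^j=\hat z^k$, so $\bar L(t_j\zeta_j-t_k\zeta_k)=0$. This contradicts \eqref{eq:form}, since $b_{jk}\cdot(t_j\zeta_j-t_k\zeta_k)=-t_j-t_k$. So every active pair joins $B$ to some $j\notin B$.

For such a $j$, equation \eqref{eq:drift} gives $\bar Y_j=(\bar L\hat z^j)_j$. By \eqref{eq:wall},
\[
0\le\bar V_j(\hat z^j)=d_j+2\bar Y_j,
\]
so $\bar Y_j\ge0$. A member $j$ of $C\setminus B$ that is in no active pair has $\bar Y_j=0$. Hence $\bar Y\le0$ on $B$, and
\[
\bar V_B(0)\le0\le d_{k_*}=\bar V_{k_*}(0).
\]
By \eqref{eq:lower} at $z=w=0$, neither inequality is strict. Then $d=0$ and $\bar Y=0$, which contradicts $h_j(0)>0$.
\end{proof}

\medskip\noindent\textbf{Capped responses.}
Both parts of Theorem \ref{thm:trap} use the following device. Let $F$ have finite support, and let all agents use the pure strategy $\alpha$. Given a cap $\chi_{jk}=\chi_{kj}$ for each pair, define the \emph{capped response} by
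\[
\alpha'_j(u)=\frac1{2c}\sum_{k\ne j}\min\{r_{jk}(\alpha(u)),\chi_{jk}\}\,(u_j-u_k).
\]
Suppose that $\alpha'=\alpha$, that no cap binds, and that $\alpha$ and all the $p_e$ tend to zero. Then $\alpha$ is an equilibrium for large $n$. Indeed, \eqref{eq:foc} holds. On the ball $c|a|^2\le1$, which contains all best responses, \eqref{eq:ratio} gives $|\nabla r_e|\le4r_e=O(p_e)$. So the Hessian of the payoff is $-2c\,\mathrm{Id}+o(1)$ there, and the first-order conditions identify the global maximum.

\begin{proof}[Proof of Theorem \ref{thm:trap}(a)]
Let $C=\{1,2,3,4\}$, and let $\xi,\eta$ be independent uniform signs. Let $F$ be the law of
\[
\mu+2c\lambda\,(w_1\xi,\,-w_2\xi,\,w_3\eta,\,-w_3\eta,\,0,\dots,0),\qquad(w_1,w_2,w_3)=2\sqrt\pi\,(1+\varepsilon,1-\varepsilon,1).
\]
Here $\varepsilon>0$ is a small absolute constant, and $\lambda>0$ is any number small enough that the support lies in the cube. We solve a limit problem, and then transfer its solution to finite $n$.

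\smallskip
\emph{The limit problem.} For $\theta=(s_1,s_2,a,b,h)$ near $\theta_0=(0,0,1,1,1)$, define an affine map $v_\theta:\R^2\to\R^4$ by
\[
v_1=s_1+ax,\qquad v_2=s_2-bx,\qquad v_3,v_4=-\tfrac12(v_1+v_2)\pm hz .
\]
The \emph{wall} $jk$ is the set of $(x,z)$ where $v_j=v_k=\max v$. Let $\varphi$ be the standard normal density. For an affine function $\phi$, let $\langle\phi\rangle_{jk}$ be the integral of $\phi(x,z)\varphi(x)\varphi(z)/|\nabla(v_j-v_k)|$ along this wall, with respect to length. Put $\bar p_{jk}=\langle1\rangle_{jk}$. Define the continuous map $\Phi(\theta)=(s_1',s_2',a',b',h')$ by
\begin{align*}
s_1'&=2\langle w_1x-w_3z\rangle_{13}+(w_1+w_2)\langle x\rangle_{12},& a'&=2w_1\bar p_{13}+(w_1+w_2)\bar p_{12},\\
s_2'&=2\langle-w_2x-w_3z\rangle_{23}-(w_1+w_2)\langle x\rangle_{12},& b'&=2w_2\bar p_{23}+(w_1+w_2)\bar p_{12},\\
h'&=w_3(\bar p_{13}+\bar p_{23}+2\bar p_{34}).
\end{align*}

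Write $s_1=t+u$, $s_2=t-u$, $a=1+\bar a+d$, $b=1+\bar a-d$ and $h=1+\bar h$. Let $t_\pm=\max(\pm t,0)$, and let $\doteq$ denote equality up to $O((|\theta-\theta_0|+\varepsilon)^2)$. The wall $13$ is given by
\[
z=\zeta(x):=\frac{3s_1+s_2+(3a-b)x}{2h},\qquad x\ge x_*:=\max\Big\{\frac{s_2-s_1}{a+b},\,-\frac{3s_1+s_2}{3a-b}\Big\},
\]
and $\langle\phi\rangle_{13}=h^{-1}\int_{x_*}^\infty\phi(x,\zeta(x))\varphi(x)\varphi(\zeta(x))\,dx$. The function $\zeta$ has slope $\doteq1+\bar a+2d-\bar h$ and intercept $\doteq2t+u$, and $x_*\doteq2t_--u$. Expanding the integral gives
\begin{align*}
4\sqrt\pi\,\bar p_{13}&\doteq1-\tfrac12(\bar a+\bar h)-d+(u-2|t|)/\sqrt\pi,\\
2\langle w_1x-w_3z\rangle_{13}&\doteq(\varepsilon-\bar a-2d+\bar h)/\sqrt\pi-2t-u .
\end{align*}
The formulas for the wall $23$ follow by changing the signs of $u$, $d$ and $\varepsilon$. The walls $12$ and $34$ are segments, possibly empty, within $O(|\theta-\theta_0|)$ of the origin. Their lengths are $\doteq4t_+$ and $\doteq4t_-$. So $\bar p_{12}\doteq t_+/\pi$, $\bar p_{34}\doteq t_-/\pi$ and $\langle x\rangle_{12}\doteq0$. The nonsmooth terms cancel in $\Phi$, leaving
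\begin{align*}
t'&\doteq\frac{\bar h-\bar a}{\sqrt\pi}-2t,&
\bar a'&\doteq-\frac{\bar a+\bar h}2+\frac{2t}{\sqrt\pi},&
\bar h'&\doteq-\frac{\bar a+\bar h}2-\frac{2t}{\sqrt\pi},\\
u'&\doteq\frac{\varepsilon-2d}{\sqrt\pi}-u,&
d'&\doteq\varepsilon-d+\frac u{\sqrt\pi}.
\end{align*}
This affine map has exactly one fixed point $\theta_\varepsilon$, given by $d=\varepsilon/2$ and $t=u=\bar a=\bar h=0$. So if $M$ is its linear part, $\mathrm{Id}-M$ is invertible. On the closed ball $\mathcal B$ of radius $\varepsilon$ about $\theta_\varepsilon$,
\begin{equation}\label{eq:newton}
\theta+(\mathrm{Id}-M)^{-1}(\Phi(\theta)-\theta)=\theta_\varepsilon+O(\varepsilon^2).
\end{equation}
In particular, every fixed point of $\Phi$ in $\mathcal B$ equals $\theta_\varepsilon+O(\varepsilon^2)$.

\smallskip
\emph{At every such fixed point, the image of $v_\theta$ misses the origin.} Suppose not. Then $v_1=a(x-x_0)$ and $v_2=b(x_0-x)$, where $x_0=O(\varepsilon^2)$. The walls $12$ and $34$ reduce to a point. Put
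\[
D_1=\frac{\langle x-x_0\rangle_{13}}{\bar p_{13}},\qquad D_2=\frac{\langle x_0-x\rangle_{23}}{\bar p_{23}},\qquad\rho=\frac{\bar p_{13}}{\bar p_{13}+\bar p_{23}} .
\]
Both $D_1$ and $D_2$ equal $1/\sqrt\pi+O(\varepsilon)$. The fixed-point equations for $a$, $b$ and $h$ give $2w_1\bar p_{13}=a$, $2w_2\bar p_{23}=b$, $w_3\bar p_{13}=\rho h$ and $w_3\bar p_{23}=(1-\rho)h$. Those for $s_1$ and $s_2$ then read
\[
-ax_0=a(D_1+x_0)-\rho(3a-b)D_1,\qquad bx_0=b(D_2-x_0)-(1-\rho)(3b-a)D_2 .
\]
Solve the first for $\rho$ and the second for $1-\rho$, and add. This gives
\[
\frac{2(a-b)^2}{(3a-b)(3b-a)}=2x_0\Big[\frac b{(3b-a)D_2}-\frac a{(3a-b)D_1}\Big].
\]
The left side is $\varepsilon^2/2+O(\varepsilon^3)$, and the right side is $O(\varepsilon^3)$. This is impossible for small $\varepsilon$. Fix $\varepsilon$ small enough for this, and so that the error in \eqref{eq:newton} is at most $\varepsilon/2$.

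\smallskip
\emph{Finite populations.} Put $\sigma=(\lambda\sqrt n)^{1/2}$. Consider the strategies $\alpha(\xi,\eta)$ whose coordinates sum to zero and satisfy
\[
\alpha_1=\sigma\Big(\frac{s_1}n+\frac{a\xi}{\sqrt n}\Big),\quad
\alpha_2=\sigma\Big(\frac{s_2}n-\frac{b\xi}{\sqrt n}\Big),\quad
\alpha_3-\alpha_4=\frac{2\sigma h(\cos\omega+\xi\sin\omega)\eta}{\sqrt n},
\]
with $\alpha_k=\alpha_k(\xi)$ for $k>4$. The parameters range over the compact convex set given by $\theta\in\mathcal B$, $|\omega|\le n^{-1/8}$ and $|\alpha_k(\pm1)|\le n^{-2}$. For every realization,
\begin{equation}\label{eq:plane}
V=(\sigma v_\theta(x_n,z_n),0,\dots,0)+O(1/n),
\end{equation}
where $x_n=\sum_i\xi_i/\sqrt n$ and $z_n=\sum_i(\cos\omega+\xi_i\sin\omega)\eta_i/\sqrt n$. The vector $(x_n,z_n)$ has identity covariance. Also $\tilde z_n:=\sum_i\eta_i/\sqrt n$ equals $z_n+o(1)$ w.o.p.

For $jk\subset C$ and affine $\phi$, we claim that, uniformly in the parameters,
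\begin{equation}\label{eq:walllimit}
\sigma E[g_{jk}(V)\phi(x_n,\tilde z_n)]=\langle\phi\rangle_{jk}+o(1).
\end{equation}
It suffices to check this along sequences on which $\theta$ converges. Couple $(x_n,z_n)$ to a standard Gaussian vector within distance $n^{-1/3}$ w.o.p. Replacing it by that vector changes $g_{jk}$ by a factor $1+o(1)$, and $\phi$ by $o(1)$. In the resulting integral, take as coordinates $r=\sigma(v_j-v_k)$ and the position $\tau$ along the line $v_j=v_k$. At almost every point of that line, the other two coordinates of $v_\theta$ differ from $v_j$. If both are smaller, then $v_j>0$, since the four coordinates sum to zero. So $g_{jk}$ tends to $\exp(r)/(1+\exp r)^2$ on the wall, and to zero off it. This function of $r$ has integral one. The integrand is bounded by a constant times $\exp(-|r|)(1+|\tau|)\varphi(\tau)$, so dominated convergence proves \eqref{eq:walllimit}.

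Use the cap $1$ for pairs in $C$, and the cap $n^{-3}$ for all other pairs. The capped response $\alpha'$ sums to zero, and it respects the symmetry that reverses $\eta$ and exchanges $3$ with $4$. So it has the same form as $\alpha$, with new parameters $\theta'$, $\omega'$ and $\alpha'_k(\pm1)=O(n^{-3})$.

By \eqref{eq:ratio} and \eqref{eq:walllimit}, pairs in $C$ have $r_e(\alpha)=p_e+O(n^{-1/2})$ and $\sigma p_e=\bar p_e+o(1)$. Reading off coefficients, we find that $\omega'=O(n^{-1/4})$, and that the last three coordinates of $\theta'$ are within $o(1)$ of those of $\Phi(\theta)$. For $j=1,2$,
\[
\sigma s_j'=nE\alpha_j'=\sum_{k\in C\setminus\{j\}}E[g_{jk}(V)(S_j-S_k)]+O(n^{-2}).
\]
On $C$, the vector $S$ equals $\sigma^2(w_1x_n,-w_2x_n,w_3\tilde z_n,-w_3\tilde z_n)$ plus a common constant. So \eqref{eq:walllimit} gives $\theta'=\Phi(\theta)+o(1)$ uniformly.

Consider the continuous map that replaces $\theta$ by $\theta+(\mathrm{Id}-M)^{-1}(\theta'-\theta)$, and replaces the other parameters by their new values. By \eqref{eq:newton}, for large $n$ it sends the parameter set into itself. Brouwer's theorem gives a fixed point, at which $\alpha'=\alpha$.

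Every limit point of the resulting values of $\theta$ is a fixed point of $\Phi$ in $\mathcal B$. So for large $n$ the image of $v_\theta$ stays a fixed distance from the origin. Its points have zero sum, so $\max v_\theta\ge\kappa$ everywhere. By \eqref{eq:plane}, $1-Q_C\le\exp(-\kappa'n^{1/4})$ for every realization. Hence no cap binds and all pivotalities vanish, so $\alpha$ is an equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}(b)]
Let $\Delta=\max_j\mu_j-\min_j\mu_j$. Use the cap $n^{-1/5}$ for pairs in $C$, and the cap $1/(n\Delta)$ for all other pairs. Consider the strategies from $\{0,1\}^m$ to the unit ball that commute with permutations of $C$. For large $n$, the capped response maps this compact convex set continuously into itself, so it has a fixed point $\alpha$. There $|\alpha|=O(n^{-1/5})$, and by \eqref{eq:ratio} each capped weight equals $\min\{p_e,\chi_e\}(1+O(n^{-1/5}))$. From now on, implied constants depend only on $c$, $m$ and $\mu_C$, although how large $n$ must be may depend on $\Delta$.

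Define flows and $Y$ using the capped weights. By Hoeffding's inequality, every flow on a pair not contained in $C$ has size at most $1/c$ w.o.p. So $V=Y+O(1)$ w.o.p. Let $p$ be the common pivotality of the pairs in $C$, let $\hat p=\min\{p,n^{-1/5}\}$, and let $\Pi$ be the orthogonal projection on $\Lambda$. Then $Y$ is a sum of independent vectors $\hat p\,(k\Pi X^i+O(n^{-1/5}))$. By symmetry it has mean zero and covariance $s^2\Pi$, where $s\asymp\hat p\sqrt n$. The coupling gives a Gaussian vector $G_0$ with these moments such that $V=G_0+O(1)$ w.o.p.

For a pair $e\subset C$, we have $Eg_e(G_0)\asymp1/(1+s)$. The upper bound follows from $g_e(v)\le\exp(-|b_e\cdot v|)$. For the lower bound, consider the event that the average of the two coordinates in $e$ is at least every other coordinate of $G_0$. It has constant positive probability, and it is independent of the event $|b_e\cdot G_0|\le1$.

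By tameness, $p\asymp1/(1+\hat p\sqrt n)$. This rules out $\hat p=n^{-1/5}$. So $p=\hat p\asymp n^{-1/4}$ and $s\asymp n^{1/4}$, and the caps inside $C$ do not bind. On the $(k-1)$-dimensional space $\Lambda$ we have $\max_jv_j\ge|v|/k$. Therefore, up to a negligible term,
\[
E(1-Q_C)=O\big(E\exp(-|G_0|/k)\big)=O(s^{-(k-1)})=O(n^{-(k-1)/4}).
\]
By \eqref{eq:ratio}, every pair not contained in $C$ has $r_e(\alpha)\le Kn^{-(k-1)/4}$ for large $n$, where $K$ does not depend on $\Delta$. This is eventually below the cap if $k\ge6$, or if $k=5$ and $\Delta<1/K$. In these cases $\alpha$ is an equilibrium.
\end{proof}

\end{document}
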